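\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\el}{\mathfrak{l}}
\newcommand{\es}{\mathfrak{s}}
\newcommand{\te}{\mathfrak{t}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pgl}{\mathfrak{pgl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\sq}{\mathfrak{sq}}
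\newcommand{\psq}{\mathfrak{psq}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\spe}{\mathfrak{spe}}
\newcommand{\heis}{\mathfrak{heis}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}

\begin{document}

\title[Faithful representations of Lie superalgebras]{Faithful Representations and Left-symmetric Envelopes of Lie Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu(\g)$ be the least dimension of a faithful module of a Lie superalgebra $\g$ of dimension $n$. We obtain three results. (i) There are complex Lie superalgebras with $\mu(\g)\ge 2^{\sqrt{n/2}-O(1)}$, so Ado's theorem for Lie superalgebras has no quasi-polynomial bound. (ii) For quasireductive Lie superalgebras the largest value of $\mu(\g)$ is $2^{\Theta(\sqrt n)}$, and only the sections $\psl(m|m)$ and $\psq(m)$ can cause superpolynomial growth. The least dimension of a left-symmetric superalgebra containing $\g$ has the same order of growth. (iii) There are Lie algebras over $\mathbb F_p$, with $p$ about $\sqrt n$, for which $\mu(\g)\ge 2^{(1-o(1))\sqrt n}$. The lower bounds in characteristic zero come from small representations of $\sll(m|1)$. The upper bound comes from a logarithmic derivative, which gives a $1$-cocycle on $\gl(m|m)$.
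\end{abstract}

\maketitle

\section{Introduction}

A \emph{left-symmetric superalgebra} (LSSA) is a superalgebra $\LL$ whose associator is supersymmetric in its first two arguments. Its supercommutator is the bracket of a Lie superalgebra $\g_\LL$. The basic question of the subject asks which Lie superalgebras arise in this way. Its quantitative form asks how large $\LL$ must be for $\g_\LL$ to contain a given Lie superalgebra $\g$. We call such an $\LL$ a \emph{left-symmetric envelope} of $\g$ and write $\ell(\g)$ for the least dimension of one. If $\mu(\g)$ is the least dimension of a faithful $\g$-module, then (see Section~\ref{sec2.1})
\begin{equation}\label{eq:lmu}
\mu(\g)-1\le \ell(\g)\le \mu(\g)^2 .
\end{equation}
So the question is essentially that of making Ado's theorem effective.

For Lie algebras the problem goes back to Milnor's question on affine structures, \cite{Mil}. Benoist, \cite{Ben}, and Burde and Grunewald, \cite{BG}, answered that question by finding nilpotent Lie algebras with $\mu(\g)\ge\dim\g+2$; see also \cite{Bur26}. The general upper bounds of Burde, \cite{Bur98}, and of Burde and Moens, \cite{BM}, are exponential in $\dim\g$, and Moens, \cite{Moe}, refined them. Cagliero and Rojas, \cite{CR}, noted that no superlinear family and no polynomial upper bound was known to them.

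Kac, \cite{Kac77}, extended Ado's theorem to Lie superalgebras by inducing from the even part. This costs a factor $2^{\dim\g_\od}$. Dimitrov and Zhang, \cite{DZ}, studied LSSAs on $\sll(m|n)$. They excluded them on $\sll(m|1)$ for $m\ge3$ by listing the relevant modules of dimension $m^2|2m$, using Germoni's description of extensions, \cite{Ger}. Our starting point is that the same description controls all modules of dimension less than $2^m$.

A Lie superalgebra $\g$ is \emph{quasireductive} if $\g_\ev$ is reductive and acts on $\g$ completely reducibly. This class contains the classical simple Lie superalgebras and their usual relatives.

\begin{thm}\label{thm1}
For every $m\ge2$ there are a Lie superalgebra $\g_m$ of dimension $2(m+1)^2+1$ and a perfect quasireductive Lie superalgebra $\kk_m$ of dimension $4(m+1)^2-3$ such that
\[
\mu(\g_m)\ge 2^m\qquad\text{and}\qquad \mu(\kk_m)\ge 2^m .
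\]
The even part of each has a faithful module of dimension at most $2m+2$.
\end{thm}

In particular no bound $\exp((\log n)^C)$ holds for $n$-dimensional Lie superalgebras, and $\mu(\g)$ can be exponential in $\mu(\g_\ev)$.

The second theorem shows that this growth is the worst possible for quasireductive Lie superalgebras, and it identifies the cause. Let $\kappa(\g)$ be the largest $m\ge3$ such that some quotient of $\g$ has an ideal isomorphic to $\psl(m|m)$ or $\psq(m)$. Put $\kappa(\g)=0$ if there is no such $m$.

\begin{thm}\label{thm2}
If $\g$ is a quasireductive Lie superalgebra of dimension $n\ge1$, then
\[
\mu(\g)\le n+n^2\max\{2^{16},\ 2n+2,\ 34^{\kappa(\g)}\}.
\]
\end{thm}

Since $\kappa(\g)^2\le\dim\g_\od+1$, the factor $2^{\dim\g_\od}$ of the classical argument is replaced by $34^{\sqrt{\dim\g_\od+1}}$, up to a polynomial in $n$. Together the two theorems determine the order of growth.

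\begin{coro}\label{cor3}
Let $\mu_{\rm qr}(n)$ and $\ell_{\rm qr}(n)$ be the maxima of $\mu(\g)$ and $\ell(\g)$ over all quasireductive $\g$ of dimension at most $n$. For all large $n$,
\[
2^{\frac12\sqrt n-2}\le\mu_{\rm qr}(n)\le 2^{4\sqrt n}.
\]
Consequently $\ell_{\rm qr}(n)=2^{\Theta(\sqrt n)}$.
\end{coro}

The mechanism behind Theorem~\ref{thm1} also works for ordinary Lie algebras in positive characteristic, where faithful modules exist by Iwasawa's theorem, \cite{Iwa}.

\begin{thm}\label{thm4}
Over any field of characteristic $p\ge5$ there is a Lie algebra of dimension $p^2+2p-5$ all of whose faithful modules have dimension at least $2^{p-3}/\sqrt p$.
\end{thm}

Thus the Ado--Iwasawa theorem for Lie algebras has no quasi-polynomial bound valid over all fields.

The lower bounds rest on a conflict. The identity matrix $z$ is a central element of $\sll(m|m)$ and of $\sq(m+1)$, and on every small module it acts diagonalizably with rational eigenvalues. If we identify $z$ with the center of a Heisenberg algebra, it must also act nilpotently, and therefore by zero.

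For the upper bound we measure a central extension by the size of a module carrying a $1$-cocycle that does not vanish on the center. This measure is subadditive, so minimal ideals can be removed one at a time. The only expensive step is the extension $\gl(m|m)\to\pgl(m|m)$. There we use the logarithmic derivative of the determinant of the upper left block.

Our upper bound does not cover arbitrary Lie superalgebras, and our lower bounds say nothing about purely even Lie algebras in characteristic zero. We expect, but do not prove, the following.

\begin{conj}
Every complex Lie superalgebra of dimension $n$ has a faithful module of dimension $\exp(n^{1/2+o(1)})$.
\end{conj}

Section~\ref{sec2} treats $1$-cocycles and central extensions. Section~\ref{sec3} describes the small modules of $\sll(m|1)$, and Section~\ref{sec4} deduces Theorem~\ref{thm1}. Section~\ref{sec5} contains the proofs of Theorem~\ref{thm2} and Corollary~\ref{cor3}. Theorem~\ref{thm4} is proved in Section~\ref{sec6}.

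\subsection*{Notation and conventions}
Except in Section~\ref{sec6}, the ground field is $\C$. Lie superalgebras and modules are finite-dimensional unless stated otherwise. Modules and ideals are $\Z_2$-graded, and ``dimension'' means total dimension. A \emph{character} of $\g_\ev$ is a linear form vanishing on $[\g_\ev,\g_\ev]$; we extend it by zero to $\g_\od$.

Matrix units are denoted by $E_{ij}$ and the identity matrix by $z$. The subalgebra $\q(r)\subset\gl(r|r)$ consists of the matrices $\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)$, and $\sq(r)\subset\q(r)$ is defined by $\tr B=0$. The quotients of $\gl(r|r)$, $\sll(r|r)$, $\sq(r)$ by $\C z$ are $\pgl(r|r)$, $\psl(r|r)$, $\psq(r)$. We write $\spe(r)$ for the simple periplectic Lie superalgebra with even part $\sll_r$. The Heisenberg Lie algebra $\heis_r$ has the basis $a_1,\dots,a_r,b_1,\dots,b_r,c$, with $[a_i,b_i]=c$ and all other brackets of basis elements zero.

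\section{1-cocycles and central extensions}\label{sec2}

\subsection{LSSAs and faithful modules}\label{sec2.1}
Let $E$ be a $\g$-module. An even linear map $q:\g\to E$ is a \emph{$1$-cocycle} if
\[
q([x,y])=x\,q(y)-(-1)^{|x||y|}y\,q(x)
\]
for all homogeneous $x,y$. In that case the formula
\begin{equation}\label{eq:aff}
x\cdot(e,t)=(xe+t\,q(x),\,0)
\end{equation}
makes $E\oplus\C$ a $\g$-module, on which $x$ acts nontrivially whenever $q(x)\ne0$.

If $\LL$ is an LSSA, then the identity map is a $1$-cocycle of $\g_\LL$ with values in the left regular representation, \cite[Section 2.2]{DZ}. Hence every subalgebra of $\g_\LL$ has a faithful module of dimension $\dim\LL+1$. Conversely, if $M$ is a faithful $\g$-module, then the associative superalgebra $\operatorname{End}M$ is a left-symmetric envelope of $\g$. This proves \eqref{eq:lmu}.

\subsection{The cost of a central extension}
Let $\omega$ be an even $2$-cocycle on $\g$ with values in $\C$. Let $\g_\omega=\g\oplus\C c$ be the central extension with bracket $[x,y]+\omega(x,y)c$.

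\begin{defn}
The \emph{cost} $\nu(\omega)$ is the least dimension of a $\g$-module $E$ that has a nonzero even invariant vector $w$ and an even linear map $q:\g\to E$ with
\begin{equation}\label{eq:cost}
x\,q(y)-(-1)^{|x||y|}y\,q(x)-q([x,y])=\omega(x,y)\,w .
\end{equation}
If there is no such module, we put $\nu(\omega)=\infty$.
\end{defn}

Equation \eqref{eq:cost} says that $q$, extended by $q(c)=w$, is a $1$-cocycle of $\g_\omega$. Part (4) below is the familiar construction of a faithful module from a derivation; compare \cite[Section 2]{BM}.

\begin{lem}\label{lem:cost}
The cost has the following properties.
\begin{enumerate}
\item If $\nu(\omega)$ is finite, then $c$ acts nontrivially on some $\g_\omega$-module of dimension $\nu(\omega)+1$.
\item We have $\nu(t\omega)\le\nu(\omega)$ for $t\in\C$, and $\nu(\omega+\omega')\le\nu(\omega)+\nu(\omega')$. A coboundary has cost $1$.
\item If $\pi:\g'\to\g$ is a homomorphism, then $\nu(\pi^*\omega)\le\nu(\omega)$.
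\item Suppose that $\g=\bigoplus_j\g^j$ is $\Z$-graded, and that for some $d\ne0$ we have $\omega(\g^i,\g^j)=0$ unless $i+j=d$. Then $\nu(\omega)\le\dim\g+1$.
\item If $\omega$ vanishes on $\g_\ev\times\g_\ev$, then $\nu(\omega)\le2^{\dim\g_\od}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply \eqref{eq:aff} to $\g_\omega$.

(2) For $t\omega$, replace $q$ by $tq$. Given data $(E,w,q)$ and $(E',w',q')$ for $\omega$ and $\omega'$, use the module $(E\oplus E')/\C(w,-w')$, the class of $(w,0)$, and the map $(q,q')$. If $\omega(x,y)=\lambda([x,y])$, take $E=\C$, $w=1$ and $q=-\lambda$.

(3) Pull back $E$ and $q$ along $\pi$.

(4) Take $E=\g_\omega$ with the adjoint action, $w=dc$, and $q(x)=jx$ for $x\in\g^j$. For $x\in\g^i$ and $y\in\g^j$, the left side of \eqref{eq:cost} equals $(i+j)\omega(x,y)c=\omega(x,y)w$.

(5) Take the coinduced module $E=\Hom_{U(\g_\ev)}(U(\g),\C)$, of dimension $2^{\dim\g_\od}$, and let $w$ be the counit. By Shapiro's lemma $H^2(\g,E)\cong H^2(\g_\ev,\C)$. Under this isomorphism the class of $\omega w$ corresponds to the restriction of $\omega$, which is zero. So $\omega w$ is a coboundary, and this is \eqref{eq:cost}.
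\end{proof}

\section{Representations of $\sll(m|1)$}\label{sec3}

Let $m\ge2$. The diagonal subalgebra $\h$ of $\sll(m|1)$ has the basis
\[
h_i=E_{ii}+E_{m+1,m+1},\qquad 1\le i\le m .
\]
Every root takes integer values on each $h_i$. We use the following facts from \cite{Kac78} and \cite{Ger}. They are collected in \cite[Section 3.3]{DZ}.

\begin{enumerate}
\item[(R1)] Up to parity, the simple modules are the highest weight modules $V(\lambda)$, where $\lambda(h_i)-\lambda(h_{i+1})\in\Z_{\ge0}$ for $i<m$. The module $V(\lambda)$ is a quotient of the Kac module $K(\lambda)$, whose dimension is a multiple of $2^m$.
\item[(R2)] The weight $\lambda$ is \emph{atypical} if $\lambda(h_i)=i-m$ for some $i$. If $\lambda$ is not atypical, then $V(\lambda)=K(\lambda)$. If it is atypical, then $K(\lambda)$ has exactly two composition factors, with highest weights $\lambda$ and $T\lambda\neq\lambda$.
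\item[(R3)] (\cite[Proposition 6.1.2]{Ger}) A non-split extension between two simple modules with atypical highest weights $\lambda,\lambda'$ exists only if $\lambda'=T\lambda$ or $\lambda=T\lambda'$.
\end{enumerate}
In (R3) the extensions are taken in the category of all finite-dimensional modules. The action of $\h$ is not assumed to be diagonalizable.

\begin{prop}\label{prop:small}
Let $M$ be an $\sll(m|1)$-module with $\dim M<2^m$. Then $M$ is completely reducible, and each $h_i$ acts on $M$ diagonalizably with integer eigenvalues.
\end{prop}

\begin{proof}
By (R1) and (R2), all composition factors of $M$ have atypical highest weights. Suppose that $M$ is not completely reducible. Then some subquotient of $M$ is a non-split extension of two simple modules. By (R2) and (R3) this subquotient has the dimension of a Kac module, which is at least $2^m$. This is a contradiction.

So $M$ is a direct sum of modules $V(\lambda)$ with $\lambda$ atypical, up to parity, and $\h$ acts diagonalizably on each of them. For such $\lambda$, one of the numbers $\lambda(h_i)$ is an integer, and hence all of them are. The other weights of $V(\lambda)$ differ from $\lambda$ by sums of roots.
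\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

\begin{prop}\label{prop:z}
Let $m\ge2$, let $\es$ be $\sll(m|m)$ or $\sq(m+1)$, and let $M$ be an $\es$-module with $\dim M<2^m$. Then $z$ acts on $M$ diagonalizably, with eigenvalues in $\frac12\Z$.
\end{prop}

\begin{proof}
Let $\es=\sll(m|m)$. For $1\le j\le m$, the matrices of $\es$ supported on the indices $1,\dots,m,m+j$ form a copy of $\sll(m|1)$. In this copy $h_j$ is $E_{jj}+E_{m+j,m+j}$. These $m$ elements commute and their sum is $z$. Now apply Proposition~\ref{prop:small}.

Let $\es=\sq(m+1)$. Put
\[
e_{ab}=\begin{pmatrix}E_{ab}&0\\0&E_{ab}\end{pmatrix},\qquad
\bar e_{ab}=\begin{pmatrix}0&E_{ab}\\E_{ab}&0\end{pmatrix}.
\]
Send each even matrix unit $E_{ab}$ of $\gl(m|1)$ to $e_{ab}$, and each odd one to $\bar e_{ab}$. This map preserves associative products and parity. Odd matrix units are off-diagonal, so it embeds $\sll(m|1)$ in $\es$. It sends $h_i$ to $e_{ii}+e_{m+1,m+1}$.

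Permuting the indices and applying Proposition~\ref{prop:small}, we see that each $e_{ii}+e_{jj}$ with $i\ne j$ acts diagonalizably with integer eigenvalues. These elements commute, and
\[
2z=\sum_{i\in\Z/(m+1)}(e_{ii}+e_{i+1,i+1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\es=\sq(m+1)$. It is perfect and quasireductive, of dimension $2(m+1)^2-1$. Define
\[
\g_m=(\es\oplus\heis_1)/\C(z-c),\qquad
\kk_m=(\es\oplus\es)/\C(z_1-\sqrt2\,z_2),
\]
where $z_1,z_2$ are the identity matrices of the two summands. The dimensions are as stated, and $\kk_m$ is perfect and quasireductive. The images of $z$ in $\g_m$ and of $z_1$ in $\kk_m$ are nonzero.

Let $M$ be a $\g_m$-module with $\dim M<2^m$. The generalized eigenspaces of the central element $z$ are submodules. On each of them $z=[a_1,b_1]$ is a commutator of even operators, so it has trace zero. Hence $z$ acts nilpotently. By Proposition~\ref{prop:z} it also acts diagonalizably. So $z$ acts by zero, and $M$ is not faithful.

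Let $M$ be a $\kk_m$-module with $\dim M<2^m$. By Proposition~\ref{prop:z}, both $z_1$ and $z_2$ act diagonalizably with rational eigenvalues. Since $z_1=\sqrt2\,z_2$ on $M$, both act by zero, and $M$ is not faithful.

Finally, $(\g_m)_\ev\cong\sll_{m+1}\oplus\heis_1$ and $(\kk_m)_\ev\cong\sll_{m+1}\oplus\sll_{m+1}\oplus\C$. They have faithful modules of dimensions $m+4$ and $2m+2$, respectively.
\end{proof}

\begin{rem}
The same proof works with $\sll(m|m)$ in place of $\sq(m+1)$, and gives examples of dimensions $4m^2+1$ and $8m^2-3$. By \eqref{eq:lmu}, no Lie superalgebra of dimension less than $2^m-1$ that contains one of these examples admits an LSSA.
\end{rem}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

For a Lie superalgebra $\g$, let $\B(\g)$ be the space of $\g_\ev$-invariant symmetric bilinear forms on $\g_\od$. We extend each such form to $\g$ by letting it vanish when one argument is even.

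Every $\omega\in\B(\g)$ is a $2$-cocycle. Indeed, the terms of the cocycle identity vanish unless exactly one of the three arguments is even, and in that case the identity expresses the invariance of $\omega$. The spaces $\B(\g)$ are preserved by pullback along homomorphisms. If $\lambda$ is a character of $\g_\ev$, then the coboundary $\lambda([x,y])$ lies in $\B(\g)$.

\subsection{A 1-cocycle on $\gl(m|m)$}
Write $\G=\gl(m|m)=\G_{-1}\oplus\G_0\oplus\G_1$, where $\G_0=\G_\ev$, and $\G_1$ and $\G_{-1}$ are the upper right and lower left blocks. Let $\chi$ be the character of $\G_0$ given by the trace of the upper left block. The form
\[
\omega_m(x,y)=\chi([x,y])
\]
descends to an element of $\B(\pgl(m|m))$. For $m\geq 2$ its restrictions to $\psl(m|m)$ and to $\psq(m)$ are nonzero.

\begin{prop}\label{prop:log}
We have $\nu(\omega_m)\le(1+\sqrt2)^{4m}<34^m$.
\end{prop}

\begin{proof}
Let $W=\C^{m|m}$, with even basis $u_1,\dots,u_m$ and odd basis $\xi_1,\dots,\xi_m$. Let $\C_{-\str}$ be the one-dimensional module on which $\G$ acts by $-\str$. Put
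\[
L_+=\wedge^mW,\quad v_+=u_1\cdots u_m,\qquad
L_-=S^m(W^*)\otimes\C_{-\str},\quad v_-=\xi_1^*\cdots\xi_m^* .
\]
The powers are taken in the super sense. We choose the parity of $L_-$ so that $v_-$ is even.

The vectors $v_\pm$ are killed by $\G_1$, and $\G_0$ acts on them by $\pm\chi$. Grade $L_+$ by the number of odd factors, and $L_-$ by the number of even factors. The component of degree zero is $\C v_\pm$, and $\G_{-1}$ raises the degree. So there are even linear forms $\phi_\pm$ on $L_\pm$ with
\[
\phi_\pm(v_\pm)=1,\qquad\phi_\pm(\G_{-1}L_\pm)=0 .
\]

Let $\F=\Hom(U(\G),\C)$ be the infinite-dimensional module coinduced from the zero subalgebra. It is a supercommutative algebra, whose unit $1$ is the counit of $U(\G)$, and $\G$ acts on it by superderivations. An even linear form $\phi$ on a module $L$ gives the homomorphism $L\to\F$ that sends $v$ to the matrix coefficient $u\mapsto(-1)^{|u||v|}\phi(uv)$. Products of matrix coefficients are the matrix coefficients of the tensor product.

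Let $f_\pm\in\F$ be the images of $v_\pm$. Let $E\subset\F$ be the image of $L_+\otimes L_-$ under the homomorphism given by $\phi_+\otimes\phi_-$. The vector $v_+\otimes v_-$ is killed by $\G_0\oplus\G_1$. The form $\phi_+\otimes\phi_-$ vanishes on $\G_{-1}(L_+\otimes L_-)$. Since $U(\G)=U(\G_{-1})U(\G_0\oplus\G_1)$, it follows that
\[
f_+f_-=1 .
\]
In particular $1\in E$. The element $z$ acts on $L_\pm$ by $\pm m$, so $E$ is a $\pgl(m|m)$-module.

Define $Q:\G\to E$ by $Q(x)=(xf_+)f_-$. From $f_+f_-=1$ we get $xf_-=-f_-^2\,(xf_+)$. Therefore
\[
x\,Q(y)=(xyf_+)f_--(xf_+)(yf_+)f_-^2 .
\]
The last term is supersymmetric in $x$ and $y$, so $Q$ is a $1$-cocycle. Moreover $Q(z)=m\cdot1=\chi(z)\cdot 1$. Hence $q(x)=Q(x)-\chi(x)\cdot1$ descends to $\pgl(m|m)$. It satisfies \eqref{eq:cost} with $\omega=\omega_m$ and $w=1$.

It remains to bound $\dim E\le\dim L_+\dim L_-$. Each of $\dim L_\pm$ is the coefficient of $t^m$ in $\bigl(\frac{1+t}{1-t}\bigr)^m$. This series has nonnegative coefficients. Evaluating it at $t=\sqrt2-1$ gives
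\[
\dim L_\pm\le t^{-m}\Bigl(\frac{1+t}{1-t}\Bigr)^m=(1+\sqrt2)^{2m}.\qedhere
\]
\end{proof}

\subsection{Minimal ideals}
Quotients of quasireductive Lie superalgebras are quasireductive. The next lemma belongs to the known structure theory of this class, see Serganova, \cite{Ser}. We include the short proof.

\begin{lem}\label{lem:min}
A minimal nonzero ideal $\el$ of a quasireductive Lie superalgebra $\g$ is of one of the following kinds:
\begin{enumerate}
\item[(a)] an even central line;
\item[(b)] purely odd;
\item[(c)] $\te\otimes\wedge(\theta)$, where $\te$ is a simple Lie algebra and $\theta$ is an odd variable;
\item[(d)] a simple Lie algebra or a classical simple Lie superalgebra.
\end{enumerate}
\end{lem}

\begin{proof}
The ideal $\el_\ev$ of $\g_\ev$ is a direct summand. So it is reductive, and its center acts diagonalizably on $\g$.

Suppose that $\el$ is abelian. If $0\neq x\in\el_\ev$, then $\ad x$ is diagonalizable and $(\ad x)^2=0$. So $x$ is central and $\el=\C x$. Thus (a) or (b) holds.

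Otherwise $\el$ is nonabelian and has no nonzero proper ideal that is stable under its derivations. By Cheng's version of Block's theorem, \cite{Che}, we have $\el\cong\te\otimes\wedge(\theta_1,\dots,\theta_r)$ with $\te$ simple. Let $\mathfrak n=\te\otimes(\theta_1,\dots,\theta_r)$, a nilpotent ideal of $\el$. Then $\mathfrak n_\ev$ lies in the center of $\el_\ev$. So its elements act on $\el$ both diagonalizably and nilpotently. As $\el$ has trivial center, $\mathfrak n_\ev=0$.

Hence either $r=0$, or $r=1$ and $\te$ is purely even. If $r=0$, then $\el$ is simple and $\el_\ev$ acts completely reducibly, which is case (d).
\end{proof}

By Kac's classification, \cite{Kac77}, the simple ideals in case (d) fall into the following groups. In the first three, $\B(\el)$ is found by applying Schur's lemma to the $\el_\ev$-module $\el_\od$. The derivation algebras are given in \cite[Section 5.1]{Kac77}.

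\begin{enumerate}
\item[(d1)] Simple Lie algebras; $\osp(r|2s)$ with $r\ne2$, $D(2,1;\alpha)$, $F(4)$, $G(3)$; and $\spe(r)$ with $r\ge3$, $r\ne4$. Here $\B(\el)=0$. Indeed, either $\el_\od=0$, or $\el_\od$ is irreducible with a skew invariant form, or $\el_\od=S^2\C^r\oplus\wedge^2(\C^r)^*$ has no invariant form.
\item[(d2)] $\sll(r|s)$ with $r\ne s$, and $\osp(2|2s)$. Here $\el_\od$ is the sum of two non-isomorphic dual irreducible modules, so $\dim\B(\el)=1$. Since $[\el_\od,\el_\od]=\el_\ev$, the space $\B(\el)$ is spanned by $\lambda([x,y])$, where $\lambda$ is a nonzero character of $\el_\ev$.
\item[(d3)] $\psl(m|m)$ and $\psq(m)$ with $m\ge3$. Here $\el_\od$ is, respectively, a sum of two non-isomorphic dual irreducible modules or the adjoint module of $\sll_m$. So $\B(\el)$ is spanned by the restriction of $\omega_m$. The algebra $\Der\el$ is $\pgl(m|m)$, respectively $\q(m)/\C z\subset\pgl(m|m)$.
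\item[(d4)] $\psl(2|2)$ and $\spe(4)$. Here $\dim\el_\od\le16$, and all odd derivations are inner.
\end{enumerate}

For case (c) we use the following description of derivations, \cite{Che}:
\[
\Der(\te\otimes\wedge(\theta))=(\te\otimes\wedge(\theta))\oplus\C\partial_\theta\oplus\C\theta\partial_\theta .
\]

\subsection{Removing one ideal at a time}
For $\g$ of dimension $n$, put
\[
R(\g)=\max\{2^{16},\ 2n+2,\ 34^{\kappa(\g)}\}.
\]
This number does not increase when $\g$ is replaced by a quotient.

\begin{lem}\label{lem:step}
Let $\g$ be quasireductive, let $\el$ be a minimal nonzero ideal, and let $\omega\in\B(\g)$. Then there is $\omega'\in\B(\g)$ such that $\nu(\omega')\le R(\g)$ and $\omega-\omega'$ vanishes on $\el\times\g$.
\end{lem}

\begin{proof}
We follow the cases of Lemma~\ref{lem:min}. In case (a), take $\omega'=0$.

In case (b) we have $[\g_\od,\el]\subset\el_\ev=0$. Choose a $\g_\ev$-stable complement $\mathfrak m$ to $\el$ in $\g_\od$. Then $\g^0=\g_\ev\oplus\mathfrak m$ and $\g^1=\el$ define a $\Z$-grading of $\g$. Write $\omega=\omega^0+\omega^1+\omega^2$, where $\omega^d\in\B(\g)$ is the component of degree $d$. Put $\omega'=\omega^1+\omega^2$. By Lemma~\ref{lem:cost}(2) and (4), $\nu(\omega')\le2n+2$. The form $\omega^0$ vanishes on $\el\times\g$.

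In cases (c) and (d) we have $\el=[\el,\el]$. By the cocycle identity, a $2$-cocycle that vanishes on $\el\times\el$ then vanishes on $[\el,\el]\times\g=\el\times\g$. So it suffices to find $\omega'$ that agrees with $\omega$ on $\el\times\el$. We may assume that $\omega$ is nonzero on $\el\times\el$, which disposes of (d1). Let $\pi:\g\to\Der\el$ be the adjoint action. We identify $\el$ with $\pi(\el)$.

\emph{Case} (c). The restriction of $\omega$ to $\el_\od=\te\otimes\theta$ is nonzero and $\g_\ev$-invariant. It is invariant under $\te$, but not under $\theta\partial_\theta$. Hence $\pi(\g)$ lies in $\mathfrak e=\el\oplus\C\partial_\theta$. Extend $\omega|_{\el}$ to a form $\beta\in\B(\mathfrak e)$ by requiring $\beta(\partial_\theta,\cdot)=0$. Grade $\mathfrak e$ by $\deg\theta=1$ and $\deg\partial_\theta=-1$. Then $\beta$ has degree $2$. By Lemma~\ref{lem:cost}(3) and (4), the form $\omega'=\pi^*\beta$ has cost at most $n+2$.

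\emph{Case} (d2). We have $\omega(x,y)=\lambda([x,y])$ on $\el$, for a character $\lambda$ of $\el_\ev$. Since $\el_\ev$ is a direct summand of $\g_\ev$, we can extend $\lambda$ to a character of $\g_\ev$. Then $\omega'(x,y)=\lambda([x,y])$ has cost $1$.

\emph{Case} (d3). Here $\pi$ maps $\g$ to $\pgl(m|m)$, and $m\le\kappa(\g)$. Take for $\omega'$ the multiple of $\pi^*\omega_m$ that agrees with $\omega$ on $\el$. By Proposition~\ref{prop:log}, its cost is at most $34^{\kappa(\g)}$.

\emph{Case} (d4). The odd part of $\pi(\g)$ is $\el_\od$. The restriction $\beta$ of $\omega$ to $\el_\od$ is $\g_\ev$-invariant, so $\beta\in\B(\pi(\g))$. By Lemma~\ref{lem:cost}(3) and (5), the form $\omega'=\pi^*\beta$ has cost at most $2^{16}$.
\end{proof}

\begin{prop}\label{prop:nu}
If $\g$ is quasireductive of dimension $n$ and $\omega\in\B(\g)$, then $\nu(\omega)\le1+nR(\g)$.
\end{prop}

\begin{proof}
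We use induction on $n$, the case $n=0$ being clear. Choose $\el$ and $\omega'$ as in Lemma~\ref{lem:step}. Then $\omega-\omega'$ is the pullback of an element of $\B(\g/\el)$. By induction and Lemma~\ref{lem:cost}(3), its cost is at most $1+(n-1)R(\g)$. Now apply Lemma~\ref{lem:cost}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We first show that each nonzero homogeneous central element $y$ of $\g$ acts nontrivially on some module of dimension at most $nR(\g)$.

If $y$ is odd, choose a $\g_\ev$-stable complement $\mathfrak m$ to $\C y$ in $\g_\od$. Then $\g$ is the direct sum of the ideals $\g_\ev\oplus\mathfrak m$ and $\C y$. The latter acts faithfully on $\C^{1|1}$.

If $y$ is even, choose a character $\lambda$ of $\g_\ev$ with $\lambda(y)=1$. This is possible because $\g_\ev$ is reductive. The form $\lambda([\cdot,\cdot])$ descends to some $\omega\in\B(\g/\C y)$. The map $x\mapsto(x+\C y)+\lambda(x)c$ is an isomorphism $\g\to(\g/\C y)_\omega$ that sends $y$ to $c$. By Proposition~\ref{prop:nu} and Lemma~\ref{lem:cost}(1), $y$ acts nontrivially on a module of dimension at most $2+(n-1)R(\g)\le nR(\g)$.

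Now start with the adjoint module, whose kernel is the center. As long as the kernel of the module at hand is nonzero, pick a nonzero homogeneous element $y$ of it and add a direct summand as above. Each step lowers the dimension of the kernel. After at most $n$ steps we obtain a faithful module, of dimension at most $n+n^2R(\g)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
For $n\ge36$, put $m=\lfloor\sqrt n/2\rfloor-1$. Then $\dim\kk_m\le n$ and $m\ge\sqrt n/2-2$, so Theorem~\ref{thm1} gives the lower bound.

The algebras $\psq(m)$ and $\psl(m|m)$ have dimension at least $2m^2-2$. Hence $\kappa(\g)\le\sqrt{n/2+1}$ whenever $\dim\g\le n$. Since $(\log_234)/\sqrt2<4$, Theorem~\ref{thm2} gives the upper bound for large $n$. The statement about $\ell_{\rm qr}$ follows from \eqref{eq:lmu}.
\end{proof}

\section{An example in positive characteristic}\label{sec6}

In this section the ground field has characteristic $p\ge5$, and all algebras are purely even. The identity matrix $z$ lies in $\sll_p$, which takes over the role of $\sll(m|m)$. Put
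\[
N=\binom{2p-4}{p-1}.
\]

\begin{lem}\label{lem:heis}
If $\rho$ is a representation of $\heis_{p-2}$ on $M$ and $(\dim M)^2<N$, then $\rho(c)^{p-1}=0$.
\end{lem}

\begin{proof}
There are $N$ monomials $\rho(b)^\alpha$ of degree $|\alpha|=p-1$ in the commuting operators $\rho(b_1),\dots,\rho(b_{p-2})$. So there is a nontrivial relation $\sum_\alpha t_\alpha\rho(b)^\alpha=0$ in $\operatorname{End}M$. Choose $\beta$ with $t_\beta\ne0$.

On polynomials in the $b_i$ and $c$, the operator $\ad a_i$ acts as $c\,\partial/\partial b_i$. Applying $\prod_i(\ad\rho(a_i))^{\beta_i}$ to the relation therefore gives
\[
t_\beta\,\beta_1!\cdots\beta_{p-2}!\;\rho(c)^{p-1}=0 .
\]
The factorials are nonzero, because each $\beta_i$ is less than $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let
\[
\g=(\sll_p\oplus\heis_{p-2})/\langle z-c\rangle .
\]
Then $\dim\g=p^2+2p-5$, and the image of $z$ in $\g$ is nonzero. Let $\rho$ be a representation of $\g$ on $M$ with $(\dim M)^2<N$. Lemma~\ref{lem:heis} gives $\rho(z)^{p-1}=0$.

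Let $x\in\sll_p$ be a nilpotent matrix of rank one. In a suitable basis $x=E_{12}$. The matrices $E_{1j}$ and $E_{j2}$ for $3\le j\le p$, together with $x$, span a copy of $\heis_{p-2}$ in which $x$ plays the role of $c$. By Lemma~\ref{lem:heis}, $\rho(x)^{p-1}=0$. In particular $\rho(x)^p-\rho(x^p)=0$, where $x^p$ is the matrix power.

By Jacobson's formula, the map $x\mapsto\rho(x)^p-\rho(x^p)$ on $\sll_p$ is $p$-semilinear; see \cite[Chapter V]{Jac}. The nilpotent matrices of rank one span $\sll_p$, since they include $E_{ij}$ and $E_{ii}-E_{jj}-E_{ij}+E_{ji}$ for $i\ne j$. So this map vanishes identically. Hence
\[
\rho(z)=\rho(z^p)=\rho(z)^p=0,
\]
and $\rho$ is not faithful.

Every faithful module therefore has dimension at least $\sqrt N$. Finally,
\[
N=\frac{p-2}{p-1}\binom{2p-4}{p-2}\ge\frac{4^{p-2}}{2(2p-3)}\ge\frac{4^{p-3}}{p}.\qedhere
\]
\end{proof}

\end{document}
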